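# Quasi-derivation relations, Kawashima's relations and the double shuffle algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka proved the quasi-derivation relations for multiple zeta values by deducing them from Kawashima's relations. We show that these relations hold for an explicit transform of every solution of the extended double shuffle relations, with no duality hypothesis. Conversely, every solution of Kawashima's relations and the shuffle product arises in this way. Hence the two systems define isomorphic graded algebras. We also find the exact number of independent quasi-derivation relations in every weight. Together with duality they span the linear Kawashima relations, as Tanaka expected, if and only if the weight is at most 15.

## 1. Introduction

### 1.1 Notation

Let $\mathfrak H=\mathbb Q\langle x,y\rangle$, $\mathfrak H^1=\mathbb Q+\mathfrak Hy$ and $\mathfrak H^0=\mathbb Q+x\mathfrak Hy$. Put $z=x+y$ and $z_k=x^{k-1}y$. Let $\varepsilon$ be the automorphism $x\mapsto z$, $y\mapsto-y$, and let $\tau$ be the anti-automorphism exchanging $x$ and $y$.

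Write $ш$ for the shuffle product and $*$ for the harmonic product. With deconcatenation of the $z_k$ as coproduct, $(\mathfrak H^1,*)$ is a Hopf algebra; call its antipode $S$. The derivation $\vartheta:z_k\mapsto kz_{k+1}$ of $\mathfrak H^1$ is also a derivation for $*$.

Let $\partial_n$ be the derivation with $\partial_nx=-\partial_ny=xz^{n-1}y$, and let $H$ be the degree operator. Kaneko's quasi-derivations are
$$\partial_n^{(c)}=\frac{\mathrm{ad}(\theta^{(c)})^{n-1}(\partial_1)}{(n-1)!},$$
where $\theta^{(c)}(u)=(uz+zu)/2$ for $u=x,y$, and
$$\theta^{(c)}(vw)=\theta^{(c)}(v)w+v\theta^{(c)}(w)+c\,\partial_1(v)H(w).$$

A *character* is an algebra homomorphism $Z:(\mathfrak H^0,ш)\to R$ to a commutative $\mathbb Q$-algebra. We extend it to $(\mathfrak H,ш)$ by $Z(x)=Z(y)=0$. It satisfies *duality* if $Z\tau=Z$. The multiple zeta values form a character $\zeta$.

Put $z_ku\circledast z_lv=z_{k+l}(u*v)$. *Kawashima's relations* are, for $m\ge1$ and $v,w\in\mathfrak Hy$,
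$$Z(\varepsilon(v*w)\circledast y^m)=\sum_{\substack{p+q=m\\p,q\ge1}}Z(\varepsilon(v)\circledast y^p)\,Z(\varepsilon(w)\circledast y^q).\tag{K$_m$}$$
The linear part (K$_1$) says that $Z$ kills $\mathrm{LinKaw}=x\varepsilon(\mathfrak Hy*\mathfrak Hy)$.

Pair $R\langle\langle A,B\rangle\rangle$ with $\mathfrak H$ so that words in $A,B$ are dual to words in $x,y$. Define $\Phi_Z$ by $\langle\Phi_Z,w\rangle=Z(w)$. This identifies characters with the set $\mathcal G(R)$ of exponentials of Lie series without linear term.

The closed subalgebra $W$ generated by the $A^{k-1}B$ is dual to $\mathfrak H^1$, so it has a coproduct dual to $*$. We speak of *$*$-group-like* and *$*$-primitive* elements. Every series is uniquely $f=\sum f_jA^j$ with $f_j\in W$, and we put $f|_s=\sum f_js^j$.

A character satisfies the *extended double shuffle relations* (EDS) [IKZ, Ra] if
$$\Phi_Z^*=\exp\Big(\sum_{k\ge2}\frac{(-1)^{k-1}}kZ(z_k)B^k\Big)\,\Phi_Z|_0$$
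is $*$-group-like. Put $Z^*(w)=\langle\Phi_Z^*,w\rangle$. Let $\mathcal Z^f$ and $\mathcal K$ be the graded quotient algebras of $(\mathfrak H^0,ш)$ defined by EDS and by all the (K$_m$), respectively.

### 1.2 Previous results

Tanaka [T] proved $\zeta(\partial_n^{(c)}\mathfrak H^0)=0$. He showed that $\partial_n^{(c)}\mathfrak H^0\subset\mathrm{LinKaw}$ and applied Kawashima's theorem [K] that $\zeta$ satisfies (K$_m$). Kaneko, Murahara and Murakami [KMM] simplified the proof and extended it to finite multiple zeta values. Hirose, Maesaka, Seki and Watanabe [HMSW] placed LinKaw inside the larger family Drop1.

The strongest formal version of Tanaka's theorem that we know is due to Kaneko and Yamamoto [KY, §6]: **EDS together with duality implies all of Kawashima's relations.** Whether EDS implies duality is open; see [KM] for a recent criterion. Yamamoto [Y] raised the problem of comparing EDS with Kawashima's relations plus the shuffle product. We know of no earlier result in the converse direction.

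Tanaka also computed the rank of the quasi-derivation relations up to weight 13. From these data he expected that, together with duality, they span LinKaw [T, §1].

### 1.3 New results

**Theorem A.** Let $R$ be a commutative $\mathbb Q$-algebra. For an $R$-valued character $Z$ satisfying EDS, define a linear map $Z^\natural:\mathfrak H^0\to R$ by $Z^\natural(1)=1$ and
$$Z^\natural(x\varepsilon(w))=-\sum_{w=uv}Z^*(Su)\,Z^*(\vartheta v).\tag{1}$$
Here $w$ is a nonempty word in the $z_k$, and the sum runs over its deconcatenations. Then:

1. $Z^\natural$ is a character satisfying all (K$_m$). In particular, $Z^\natural(\partial_n^{(c)}\mathfrak H^0)=0$ for all $n$ and $c$.
2. Conversely, suppose a character satisfies (K$_1$), and satisfies (K$_2$) for $v=z_1,z_2,\dots$. Then it equals $Z^\natural$ for a unique $Z$ satisfying EDS.
3. $Z^\natural=Z$ if and only if $Z$ satisfies duality.

Parts 1 and 3 contain the theorem of Kaneko and Yamamoto, and hence Tanaka's theorem.

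**Corollary.**

- (a) There is an isomorphism of graded algebras $\mathcal K\cong\mathcal Z^f$ compatible with evaluation in $\mathbb R$. In each weight, the Kawashima ideal contains all relations among multiple zeta values if and only if the EDS ideal does.
- (b) Given the shuffle product, the (K$_m$) with $m\ge3$ follow from (K$_1$) and (K$_2$).
- (c) Kawashima's relations and the shuffle product imply EDS if and only if EDS implies duality.

One cannot omit (K$_2$): in weight 4, (K$_1$) leaves dimension 2, whereas $\dim\mathcal Z^f_4=1$. We do not prove that EDS implies duality. By Theorem A, that question asks exactly whether $\natural$ is the identity.

Let $\mathrm{QD}_k$ be the weight $k$ part of $\sum_{n,c}\partial_n^{(c)}\mathfrak H^0$, and let $\mathrm{Dual}=(1-\tau)\mathfrak H^0$.

**Theorem B.** Define $u_n$ by
$$\sum_{n\ge0}u_nt^n=\frac{(1-t)^2}{1-2t}\prod_{j\ge2}(1-t^j)^{j-1}.$$
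For every $k\ge3$,
$$\dim\mathrm{QD}_k=2^{k-2}-(k-2)-u_{k-1}.$$
Moreover, $\mathrm{QD}_k+\mathrm{Dual}_k=\mathrm{LinKaw}_k$ if and only if $k\le15$. In weight 16 the codimension is 4.

For $k=3,\dots,13$ the formula gives $1,2,5,10,23,46,98,200,410,830,1679$, in agreement with Tanaka's table.

### 1.4 Results used

Besides standard facts on free Lie algebras and quasi-symmetric functions, we use three theorems.

**(F1)** (Écalle, Racinet [Ra].) The algebra $\mathcal Z^f$ is a polynomial algebra on homogeneous generators.

Put $C=A-B$. For a scalar $\mu$, let $u\bullet v=\mu^{-1}\log(e^{\mu u}e^{\mu v})$. This is the Baker–Campbell–Hausdorff law for the bracket $\mu[\,,]$, so it is a group law on Lie series even if $\mu$ is not invertible. It satisfies $u\bullet v\bullet(-u)=e^{\mu u}ve^{-\mu u}$.

**(F2)** (Enriquez–Furusho [EF, §0.4], with $e_0=A$, $e_1=-B$; see also [KM].) Suppose $Z$ satisfies EDS, $\mu\in R$ and $\mu^2=-24Z(xy)$. Then there is an exponential $h$ of a Lie series such that
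$$(\Phi_ZA\Phi_Z^{-1})\bullet(-hCh^{-1})=B.$$

Identify $(\mathfrak H^1,*)$ with the quasi-symmetric functions by $z_{k_1}\cdots z_{k_r}\mapsto\sum_{i_1<\dots<i_r}t_{i_1}^{k_1}\cdots t_{i_r}^{k_r}$. Put
$$\Theta=\sum_jt_j\Big(t_j-c\sum_{i<j}t_i\Big)\frac{\partial}{\partial t_j},\qquad r_n=\Theta^{n-1}(y)\in\mathfrak H^1[c].$$

**(F3)** ([KMM, §§2–3], after reversing words and conjugating by $\varepsilon$.) For $w\in\mathfrak H^1$,
$$(n-1)!\,\partial_n^{(c)}(x\varepsilon(w))=-x\varepsilon(r_n*w).$$
For $c=0$ this reads $\partial_n(x\varepsilon(w))=-x\varepsilon(z_n*w)$.

We also record why duality lies in LinKaw, a fact due to Kawashima. The antipode is $S(uy)=-\iota(u)y$, where $\iota$ is the anti-automorphism $x\mapsto x$, $y\mapsto-z$. Since $\tau\varepsilon=\varepsilon\iota$,
$$(1-\tau)(x\varepsilon(w))=x\varepsilon(w+Sw)\qquad(w\in\mathfrak Hy),\tag{2}$$
and $w+Sw$ is a sum of products.

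The transform $\natural$ comes from exchanging the punctures $1$ and $\infty$. This symmetry is studied in [KM] and by Ren [Re], who showed that it sends the double shuffle Lie algebra into the symmetric Kashiwara–Vergne Lie algebra. Formula (7) below is modelled on the expression of Kawashima's function through Hurwitz multiple zeta values in [KXY].

## 2. Another form of Kawashima's relations

Write $w_\emptyset$ for the constant term of $w$. For a character $Z$, define linear maps $K_Z,I_Z:\mathfrak H^1\to R[[\lambda]]$ by $K_Z(1)=1$ and
$$K_Z(w)=\sum_{m\ge1}(-\lambda)^mZ(\varepsilon(w)\circledast y^m)\quad(w\in\mathfrak Hy),$$
$$I_Z(w)=w_\emptyset-\lambda Z\Big(\frac1{1-\lambda z}\,x\varepsilon(w)\Big).$$
Extend both $\lambda$-linearly. The relations (K$_m$), taken together, say that $K_Z$ is multiplicative for $*$.

**Lemma 1.** Let $E=(1+\lambda y)^{-1}$. For every character, $K_Z(w)=I_Z(E*w)$. If $I_Z/I_Z(1)$ is multiplicative, then it equals $K_Z$.

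*Proof.* Define algebra endomorphisms by
$$\mathsf s(x)=xE,\quad \mathsf s(y)=yE,\qquad \mathsf h(x)=x,\quad \mathsf h(y)=(1-\lambda x)yE.$$
Then $\mathsf h(z)=zE$. As in [IKZ], the definitions of the two products give
$$E\,ш\,u=E\,\mathsf s(u)\quad(u\in\mathfrak H),\qquad E*w=E\,\mathsf h(w)\quad(w\in\mathfrak H^1).$$
Also $\mathsf s\varepsilon\mathsf h=\mathsf h\varepsilon$, because both sides send $x$ to $zE$ and $z$ to $x$.

Since $x\varepsilon(E*w)=\varepsilon\mathsf h(zw)$, we obtain
$$E\,ш\Big(\frac1{1-\lambda z}\,x\varepsilon(E*w)\Big)=E(1-\lambda zE)^{-1}\,\mathsf h\varepsilon(zw)=\frac x{1-\lambda x}\,\mathsf h(\varepsilon w).$$
Furthermore,
$$\frac x{1-\lambda x}\,\mathsf h(z_ku)=z_{k+1}(E*u)=\sum_{m\ge1}(-\lambda)^{m-1}z_ku\circledast y^m.$$
Apply $Z$, using $Z(E)=1$ and $Z(x^j)=0$ for $j\ge1$. This proves the identity.

If $I_Z/I_Z(1)$ is multiplicative, the identity shows that $K_Z$ is a scalar multiple of it. Both take the value 1 at $w=1$. ∎

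The coefficient of $\lambda^2$ in Lemma 1 is
$$Z(\varepsilon(w)\circledast y^2)=Z(x\varepsilon(y*w))-Z(zx\varepsilon(w))\qquad(w\in\mathfrak Hy).\tag{3}$$

## 3. Proof of Theorem A(1)

We first construct $Z^\natural$ as a character, and then verify (1).

Let $Z$ be any character, and put $\Phi=\Phi_Z$. When $\mu$ is needed, we work in the extension
$$R[\mu]/(\mu^2+24Z(xy))=R\oplus R\mu.$$
Set
$$M=\tfrac A2\bullet(-\Phi^{-1}B\Phi)\bullet\tfrac A2.$$
The series $\log(e^{u/2}e^ve^{u/2})$ has only terms of odd degree. Hence $M$ involves only $\mu^2$, has coefficients in $R$, and equals $C$ plus terms of degree at least 3.

Call $Z$ *special* if
$$M=\Phi'^{-1}C\Phi'\quad\text{for some }\Phi'\in\mathcal G(R).\tag{4}$$
Such a $\Phi'$ is unique, because $\mathrm{ad}\,C$ is injective on Lie elements of degree at least 2. For special $Z$, define the character $Z^\natural$ by $\Phi_{Z^\natural}(A,C)=\Phi'$. Equivalently,
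$$\langle\Phi',w\rangle=Z^\natural(\varepsilon w).$$

**Lemma 2.** Every character satisfying EDS is special.

*Proof.* By (F2), $hCh^{-1}=(-B)\bullet(\Phi A\Phi^{-1})$. Conjugating by $e^{\mu A/2}\Phi^{-1}$ shows that $M$ is conjugate to $C$ by the exponential of a Lie series.

Since $M$ has no term of degree 2, the linear term of the conjugator is a multiple of $C$. Multiplying by an exponential of $C$ removes it. By uniqueness, the resulting $\Phi'$ is fixed by $\mu\mapsto-\mu$, so its coefficients lie in $R$. ∎

**Proposition 3.** Let $\sigma(t)=\dfrac{\sinh(\mu t/2)}{\mu t/2}$. For every special character $Z$ and every $w\in\mathfrak H^1$,
$$\sigma(\lambda)\,I_{Z^\natural}(w)=\big\langle(\Phi|_\lambda)^{-1}\,\Phi|_0,\ w\big\rangle.\tag{5}$$

*Proof.* Let $V$ be the algebra of power series in $A$, $B$ and the central variable $\lambda$. Put $a=\lambda-A$ and $b=\lambda-C=a+B$.

Treat $\mu$ for a moment as an indeterminate. By the definition of $M$,
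$$e^{\mu M}e^{-\mu A/2}=e^{\mu A/2}\Phi^{-1}e^{-\mu B}\Phi\ \in\ e^{\mu A/2}+\mu VB\Phi.$$
We also have $e^{\mu M}\in e^{\mu\lambda}+\mu(\lambda-M)V$, and
$$e^{\mu\lambda}e^{-\mu A/2}-e^{\mu A/2}=\mu e^{\mu\lambda/2}\,a\,\sigma(a).$$
Dividing by $\mu e^{\mu\lambda/2}$ gives $a\sigma(a)\in(\lambda-M)V+VB\Phi$. Now specialize $\mu$, multiply on the left by $\Phi'$, and use (4):
$$\Phi'a\,\sigma(a)\in bV+VB\Phi.\tag{6}$$

Over the power series in $\lambda$, the elements $b,B$ are free generators of $V$. So each $f\in V$ is uniquely
$$f=f(\lambda,0)+bf_1+B\rho(f).$$
The map $\rho$ kills $bV$ and satisfies
$$\rho(fg)=\rho(f)g+f(\lambda,0)\rho(g),\qquad \rho(A)=\rho(B)=1.$$
It follows that $\rho(VB\Phi)\subset W[[\lambda]]\,\Phi$ and
$$\langle\rho(f),w\rangle=\Big\langle f,\frac1{1-\lambda x}\,zw\Big\rangle.$$

Apply $\rho$ to (6). Since $\Phi'(\lambda,0)=1$ and $\rho(a)=-1$, there is $\omega\in W[[\lambda]]$ with
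$$(1-\rho(\Phi')a)\,\sigma(a)=\omega\Phi.$$
The maps $f\mapsto f|_s$ are left $W$-linear. Taking $s=\lambda$ gives $1=\omega\,\Phi|_\lambda$. Taking $s=0$ then gives
$$(1-\lambda\rho(\Phi')|_0)\,\sigma(\lambda)=(\Phi|_\lambda)^{-1}\Phi|_0.$$
Finally, $\langle\rho(\Phi'),w\rangle=Z^\natural\big((1-\lambda z)^{-1}x\varepsilon(w)\big)$. This proves (5). ∎

Let $T_\lambda$ be the substitution $A\mapsto A-\lambda$, $B\mapsto B$. It fixes every Lie element of degree at least 2, and hence fixes $\Phi$. Therefore $\Phi|_\lambda=T_\lambda(\Phi|_0)$. On $W$, the map $T_\lambda$ is the transpose of $e^{-\lambda\vartheta}$, so it preserves $*$-group-like elements.

Now suppose $Z$ satisfies EDS. Since $T_\lambda$ fixes $B$,
$$(\Phi|_\lambda)^{-1}\Phi|_0=(T_\lambda\Phi_Z^*)^{-1}\Phi_Z^*,$$
which is $*$-group-like. Proposition 3 and Lemma 1 give
$$K_{Z^\natural}(w)=\big\langle(T_\lambda\Phi_Z^*)^{-1}\Phi_Z^*,\ w\big\rangle.\tag{7}$$
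Thus $Z^\natural$ satisfies all (K$_m$), and by (F3) it satisfies the quasi-derivation relations. The coefficient of $\lambda$ in (7) is formula (1). ∎

## 4. Proof of Theorem A(2)

Let $\mathcal K'$ be the quotient of $(\mathfrak H^0,ш)$ by the relations listed in part 2. Apply part 1 to the universal character with values in $\mathcal Z^f$. Since (1) preserves weight, we get graded homomorphisms
$$\mathcal K'\twoheadrightarrow\mathcal K\longrightarrow\mathcal Z^f.$$
Part 2 says that the composite $\nu$ is an isomorphism.

It suffices to show that $\nu$ is bijective on indecomposables. Indeed, $\nu$ is then surjective, so by (F1) it has a graded algebra section. That section is surjective on indecomposables, hence surjective.

Let $\eta^2=0$. Let $\mathfrak d_n$ and $\mathfrak k_n$ be the spaces of homogeneous Lie polynomials $\psi$ of degree $n$ such that $1+\eta\psi$ satisfies the relations of $\mathcal Z^f$ and of $\mathcal K'$, respectively. These spaces are dual to the indecomposables of weight $n$. We must show that $\natural:\mathfrak d_n\to\mathfrak k_n$ is bijective.

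For $n=2$, both spaces are $\mathbb Q[A,B]$, the line spanned by the commutator, and $Z^\natural(xy)=Z(xy)$ by (1).

Let $n\ge3$. Equation (4) says that $\psi$ maps to $\chi$ exactly when
$$[\psi,B]+[\psi',C]=0,\qquad\text{where }\psi'=\chi(A,C).\tag{8}$$
Injectivity follows at once. For surjectivity, fix $\chi\in\mathfrak k_n$. We regard $\chi$ as a linear form on $\mathfrak H$; it kills all nontrivial shuffle products.

### Step 1: $\chi(zu)=\chi(uz)$ for all $u\in\mathfrak H$

By (F3), (3) and the relations defining $\mathfrak k_n$,
$$\chi(\partial_kw)=\chi(z\,\partial_kw)=0\qquad(k\ge1,\ w\in x\mathfrak Hy).\tag{9}$$
Let $X$ and $Y$ be the commuting operators of shuffle multiplication by $x$ and $y$. Then $\chi X=\chi Y=0$. Put $\partial=\partial_1$ and $g=\chi\partial$. We need two identities for $g$.

*First identity.* The operator $X+Y$ is right multiplication by $z$ plus the derivation $x\mapsto zx$, $y\mapsto zy$. A check on generators gives $[X+Y,\partial_k]=k\partial_{k+1}$. Hence $g\circ(X+Y)^d=(-1)^dd!\,\chi\partial_{d+1}$.

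For $w\in x\mathfrak Hy$ we have $Yw\in zw+x\mathfrak Hy$, and $\partial_k(zw)=z\partial_kw$. So (9) gives
$$g\big((X+Y)^dw\big)=g\big((X+Y)^dYw\big)=0\qquad(d\ge0,\ w\in x\mathfrak Hy).\tag{10}$$

*Second identity.* Define commuting operators $N_k$ on $\mathfrak H$ by $N_k(wx^i)=(z_k*w)x^i$ for $w\in\mathfrak H^1$. Then $N_1=Y-\partial$: both are left multiplication by $y$ plus the derivation $x\mapsto0$, $y\mapsto zy$.

From $X(wx^i)=(\vartheta w)x^i+(i+1)wx^{i+1}$ we get $N_2=[X,N_1]=[\partial,X]$. Applying $\chi$ to $[N_2,N_1]=0$ gives
$$g\circ XY=g\circ(2X\partial-\partial X).\tag{11}$$

Now let $J_d$ be the span of the elements $y^iwx^j$ with $w\in x\mathfrak Hy$ and $i+j\le d$. The union $J$ of the $J_d$ is spanned by the words containing the factor $xy$. We have $\partial J_d\subset J_d$, and $X,Y$ map $J_d$ into $J_{d+1}$. Also,
$$Y^iX^jw\equiv i!\,j!\,y^iwx^j\pmod{J_{i+j-1}}.$$

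We show by induction that $g(J_d)=0$. The case $d=0$ is in (10). For $d\ge1$, the homogeneous polynomials of degree $d$ in $X,Y$ are spanned by $(X+Y)^d$, $(X+Y)^{d-1}Y$ and multiples of $XY$. The first two are covered by (10). By (11), $g(XYJ_{d-2})\subset g(J_{d-1})=0$. This completes the induction.

Since $\partial\mathfrak H\subset J$ and $XJ\subset J$, equation (11) now gives $g\circ XY=0$ on all of $\mathfrak H$. As $Y^iX^j1\equiv i!\,j!\,y^ix^j$ modulo $J$, the form $g$ kills every word containing both letters.

Write $\bar u$ for the reversal of $u$. Then $\chi(\bar u)=(-1)^{n-1}\chi(u)$. Also $\partial u-\overline{\partial\bar u}=uz-zu$, since both sides are derivations that agree on $x$ and $y$. Therefore
$$F(u):=\chi(uz-zu)=g(u)-(-1)^{n-1}g(\bar u)$$
vanishes on every word containing both letters.

Finally, expanding $\chi(z\,ш\,(uz-zu))=0$ gives
$$F(z\,ш\,u+zu+uz)=0.$$
Take $u=x^{n-2}$. Since $n\ge3$, this yields $(n+1)F(x^{n-1})=0$. Likewise $F(y^{n-1})=0$. So $F=0$.

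### Step 2: equation (8) has a Lie solution $\psi$

This step is a criterion of Schneps [S, Theorem 2.1]; we include the proof. Encode $B^{i_0}AB^{i_1}\cdots AB^{i_r}$ as the commutative monomial $t_0^{i_0}\cdots t_r^{i_r}$. Then $\mathrm{ad}\,B$ is multiplication by $t_0-t_r$.

Let $P(t_0,\dots,t_r)$ encode the part of $\psi'$ with $r$ letters $A$. Since $\psi'$ is a Lie element of degree at least 2, $P$ is invariant under simultaneous translation of its variables.

Step 1 says $\langle\psi',xu\rangle=\langle\psi',ux\rangle$, that is, $P(0,t_1,\dots,t_r)=P(t_1,\dots,t_r,0)$. By translation, $P$ is cyclically invariant. The commutator with $A$ is encoded by
$$P(t_1,\dots,t_{r+1})-P(t_0,\dots,t_r),$$
which is therefore divisible by $t_0-t_{r+1}$. Hence $[A,\psi']=[B,\psi_1]$ for some polynomial $\psi_1$ of degree $n$.

The Poincaré–Birkhoff–Witt projection onto Lie polynomials commutes with $\mathrm{ad}\,B$, so we may take $\psi_1$ to be Lie. Then $\psi=\psi'-\psi_1$ satisfies (8).

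### Step 3: $\psi\in\mathfrak d_n$

Write $\alpha(s)=\psi|_s=\sum_j\alpha_js^j$. By Step 2 the character $1+\eta\psi$ is special, so Proposition 3 applies. Its coefficient of $\lambda$ gives
$$\langle\alpha_1,w\rangle=\chi(x\varepsilon(w)).$$
By (K$_1$), the element $\alpha_1$ is $*$-primitive. Since $\alpha(s)=T_s\alpha_0$, each $\alpha_j$ with $j\ge1$ is a multiple of $\alpha_1\circ\vartheta^{j-1}$, and so is $*$-primitive too. It remains to treat $\alpha_0$.

Let $V_0=\mathbb Q\langle A,B\rangle[s]$, $a=s-A$ and $b=s-C=a+B$. We work with Laurent series in $s^{-1}$. The series
$$G=a^{-1}b=1+\sum_{k\ge1}A^{k-1}B\,s^{-k}$$
is $*$-group-like.

Put $\psi''=\psi-\psi'$. Then (8) reads $[\psi,a]=[\psi'',b]$. Use the decomposition $V_0=\mathbb Q[s]\oplus V_0a\oplus V_0B$ to write
$$\psi=pa+\alpha(s),\qquad \psi''=p''a+q''B,$$
where $\alpha(s)\in V_0B$. Comparing the $V_0a$-components of $[\psi,a]=[\psi'',b]$ gives $\psi-ap=\psi''-bp''$, that is,
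$$ap-\psi'=bp''.$$

Let $D$ be the derivation with $DA=[\psi,A]$ and $DB=0$. Then $Da=[\psi,a]$ and $Db=[\psi'',b]$. Hence
$$\begin{aligned}G^{-1}DG&=G^{-1}\psi G-b^{-1}\psi'b-\psi''\\&=G^{-1}\alpha(s)G+b^{-1}(ap-\psi')b-\psi''\\&=G^{-1}\alpha(s)G+p''b-\psi''.\end{aligned}$$
The left side is $O(s^{-2})$ because $DB=0$, and $p''b-\psi''$ is a polynomial in $s$. So the coefficient of $s^{-1}$ in $G^{-1}\alpha(s)G$ vanishes.

The contribution of $\alpha_0$ to this coefficient is $[\alpha_0,B]$. The contributions of the other $\alpha_j$ are $*$-primitive, since $G$ is $*$-group-like. Thus $[\alpha_0,B]$ is $*$-primitive.

It follows that the reduced coproduct of $\alpha_0$ commutes with $B\otimes1+1\otimes B$. In the encoding of Step 2, this commutator is multiplication by $(t_0-t_r)+(t_0'-t'_{r'})$, which is injective unless $r=r'=0$. So the reduced coproduct lies in $\mathbb Q[B]\otimes\mathbb Q[B]$. In particular, $\alpha_0$ kills $x\mathfrak Hy*\mathfrak Hy$.

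Since $(\mathfrak H^1,*)=\mathfrak H^0[y]$, the products of weight $n$ are spanned by this last space and $y^{*n}$. Hence $\alpha_0+\gamma B^n$ is $*$-primitive for a suitable $\gamma\in\mathbb Q$.

Newton's identity gives $y^n\equiv(-1)^{n-1}z_n/n$ modulo products, and $\langle\psi,y^n\rangle=0$. Therefore $\gamma=(-1)^{n-1}\langle\psi,z_n\rangle/n$. This is exactly the EDS condition for $1+\eta\psi$. So $\psi\in\mathfrak d_n$, and $\nu$ is an isomorphism. ∎

## 5. Proof of Theorem A(3) and the Corollary

By (2), $Z^\natural$ always satisfies duality. This proves one direction of part 3.

For the other, suppose that $Z$ satisfies EDS and duality. Put $e_0=A$, $e_1=-B$, $e_\infty=-C$, so that $e_0+e_1+e_\infty=0$. Put
$$f_{ij}=\Phi_Z(e_i,-e_j),\qquad f'_{ij}=\Phi_{Z^\natural}(e_i,-e_j).$$
Duality and the shuffle antipode give $f_{ji}=f_{ij}^{-1}$ and $f'_{ji}=(f'_{ij})^{-1}$. Permuting the $e_i$ in (4) gives, for every ordering $(i,j,k)$ of $\{0,1,\infty\}$,
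$$\tfrac{e_i}2\bullet\mathrm{Ad}(f_{ji})e_j\bullet\tfrac{e_i}2\bullet\mathrm{Ad}(f'_{ki})e_k=0.\tag{12}$$

Using (12) for $(i,j,k)$ and for $(j,i,k)$, we find
$$\mathrm{Ad}(e^{\mu e_i/2}f'_{ki})\,e_k=-\big(e_i\bullet\mathrm{Ad}(f_{ji})e_j\big)=\mathrm{Ad}(f_{ji}e^{-\mu e_j/2}f'_{kj})\,e_k.$$
The two conjugators differ by an exponential of $e_k$, which is determined by their linear terms. Hence
$$e^{\mu e_i/2}f'_{ki}\,e^{\mu e_k/2}f'_{jk}\,e^{\mu e_j/2}f_{ij}=1.$$
Rotating the four factors in (12) exchanges the roles of $f$ and $f'$. So we also have
$$e^{\mu e_i/2}f_{ki}\,e^{\mu e_k/2}f_{jk}\,e^{\mu e_j/2}f'_{ij}=1.$$

Suppose $f\ne f'$, and let $d$ be the lowest-degree nonzero part of $f-f'$. Subtracting the two equations gives $d_{ij}=d_{jk}+d_{ki}$. Adding the cyclic permutation $d_{jk}=d_{ki}+d_{ij}$ gives $2d_{ki}=0$, a contradiction. Thus $Z^\natural=Z$. ∎

*Proof of the Corollary.* The composite $\mathcal K'\twoheadrightarrow\mathcal K\to\mathcal Z^f$ is an isomorphism, so both maps are. Together with $\zeta^\natural=\zeta$, this proves (a) and (b).

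For (c), suppose EDS implies duality. Then $\natural$ is the identity, so the two ideals coincide. Conversely, suppose the Kawashima ideal contains the EDS ideal. By (a) they have the same codimension in every weight, so they coincide. By (2), the EDS ideal then contains the duality relations. ∎

## 6. Proof of Theorem B

Identify $\mathfrak Hy$ with $x\mathfrak Hy$ by $w\mapsto x\varepsilon(w)$; this raises the weight by 1. Let $\mathcal Q$ be the subalgebra of $(\mathfrak H^1,*)$ generated by the coefficients of the polynomials $r_n$ in $c$. By (F3), QD corresponds to $\mathcal Q_+*\mathfrak Hy$, where $\mathcal Q_+$ is the part of positive degree.

**The annihilator of QD.** Splitting the variables $t_j$ into two consecutive alphabets gives, for the deconcatenation coproduct $\Delta$,
$$\Delta\Theta=\big(\Theta\otimes1+1\otimes\Theta-c\,(y*)\otimes H\big)\Delta.\tag{13}$$
The algebra generated over $\mathbb Q[c]$ by the $r_n$ is graded, is stable under $\Theta$, and contains $y$. By (13) and induction, $\Delta r_n\in(\mathcal Q\otimes\mathcal Q)[c]$. So $\mathcal Q$ is a Hopf subalgebra.

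The graded dual of $\mathfrak H^1$ is $U(\mathfrak p)$, where $\mathfrak p$ is the Lie algebra of $*$-primitive polynomials. The numbers $\ell_n=\dim\mathfrak p_n$ satisfy
$$\prod_{n\ge1}(1-t^n)^{-\ell_n}=\frac{1-t}{1-2t},\qquad(\ell_1,\ell_2,\dots)=(1,1,2,3,6,9,18,\dots).$$
Let $\mathfrak n\subset\mathfrak p$ consist of the elements that kill every $r_n$. By the Milnor–Moore theorem, $\mathfrak n$ is an ideal and the graded dual of $\mathcal Q$ is $U(\mathfrak p/\mathfrak n)$. The annihilator of $\mathcal Q_+*\mathfrak H^1$ is the Hopf kernel of $U(\mathfrak p)\to U(\mathfrak p/\mathfrak n)$, which is $U(\mathfrak n)$ by Poincaré–Birkhoff–Witt.

In positive degree we therefore have
$$(\mathcal Q_+*\mathfrak Hy)^\perp=\mathfrak p+U(\mathfrak n).\tag{14}$$
The inclusion $\supset$ is clear. Conversely, an element of the left side restricts to a primitive form on $\mathcal Q$. Subtracting a lift of that form to $\mathfrak p$ leaves a form that kills $\mathcal Q_+*\mathfrak H^1$.

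**Lemma 4.** We have $\dim(\mathfrak p/\mathfrak n)_1=1$, and $\dim(\mathfrak p/\mathfrak n)_n=n-1$ for $n\ge2$.

*Proof.* The space $(\mathfrak p/\mathfrak n)_n$ is isomorphic to
$$P_n=\{\langle p,r_n\rangle:p\in\mathfrak p_n\}\subset\mathbb Q[c].$$
The case $n=1$ is clear, so let $n\ge2$.

For the upper bound, note that $r_2=z_2-c\,yy$ equals $y*y$ at $c=-2$. Since $\Theta$ is a derivation for $*$, the element $r_n$ is a sum of products at $c=-2$. So the polynomials in $P_n$ vanish at $-2$. They have degree at most $n-1$, and hence $\dim P_n\le n-1$.

For the lower bound, regard $B$ as the form "coefficient of $y$", and put $L=(B\otimes1)\Delta$ and $L'=(1\otimes B)\Delta$. By (13),
$$L\Theta=\Theta L-cH,\qquad L'\Theta=(\Theta-c\,y*)L'.$$
By induction, $Lr_{n+1}=-c\binom{n+1}2r_n$, and $L'r_{n+1}\equiv-c\,r_n$ modulo products. So for $p\in\mathfrak p_n$,
$$\langle[B,p],r_{n+1}\rangle=-c\Big(\binom{n+1}2-1\Big)\langle p,r_n\rangle.$$
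Thus $cP_n\subset P_{n+1}$ for $n\ge2$.

Each $P_n$ also contains a polynomial with nonzero constant term. Indeed, $r_n|_{c=0}=(n-1)!\,z_n$, and the coefficient of $s^{-n}$ in $\log G$ is a primitive form taking the value 1 on $z_n$. Hence $\dim P_2\ge1$ and $\dim P_{n+1}\ge\dim P_n+1$. ∎

**The dimension formula.** By Lemma 4 and Poincaré–Birkhoff–Witt, the Hilbert series of $U(\mathfrak n)$ is
$$\frac{1-t}{1-2t}\cdot(1-t)\prod_{j\ge2}(1-t^j)^{j-1}=\sum_{n\ge0}u_nt^n.$$
Since $\mathfrak p\cap U(\mathfrak n)=\mathfrak n$, the space (14) has dimension $u_{k-1}+(k-2)$ in degree $k-1\ge2$. This proves the formula for $\dim\mathrm{QD}_k$.

**Adding duality.** By (2), the annihilator of $\mathrm{QD}+\mathrm{Dual}$ is the $(-1)$-eigenspace of the antipode on (14). The antipode acts by $(-1)^j$ on $\mathrm{Sym}^j\mathfrak n\subset U(\mathfrak n)$, and the annihilator of LinKaw is $\mathfrak p$. Therefore
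$$\dim\frac{\mathrm{LinKaw}_k}{\mathrm{QD}_k+\mathrm{Dual}_k}=\dim\big(\mathrm{Sym}^3\mathfrak n\oplus\mathrm{Sym}^5\mathfrak n\oplus\cdots\big)_{k-1}.$$

By Lemma 4, $\mathfrak n_j=0$ for $j\le4$ and $\dim\mathfrak n_5=2$. Also $\mathfrak n_j\ne0$ for every $j\ge5$, because $\mathfrak n$ is an ideal on which $\mathrm{ad}\,B$ is injective. So the right side vanishes exactly when $k-1<15$. For $k=16$ it equals $\dim\mathrm{Sym}^3\mathbb Q^2=4$. ∎
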